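\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{\textsc{Concavity along syzygies and representations of quantum SL(2)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chin's classification of the finite-dimensional
indecomposable comodules and almost split sequences for quantum $SL(2)$ at a
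root of unity. A weighted composition length would be positive and strictly
concave along any syzygy orbit that avoids the simple comodules, so no such
orbit exists. No classification of quiver representations is used.
\end{abstract}

Let $\Bbbk$ be a field of characteristic zero, let $\zeta\in\Bbbk$ have odd
order $\ell\geq3$, and let $C=\Bbbk_{\zeta}[SL(2)]$ be the quantized
coordinate Hopf algebra. The finite-dimensional $C$-comodules were classified
by Chin [Ch]. A nontrivial block has simples $S_0,S_1,\dots$, and its
noninjective indecomposables are the syzygies $\Omega^mS_n$, $m\in\mathbb Z$.
They are zigzags supported on intervals. The almost split sequences are the
shifts under $\Omega$ of those with an injective summand in the middle, and the
stable Auslander-Reiten quiver of the block is a pair of copies of
$\mathbb{ZA}_\infty$. We reprove all of this, along with the results of [Ch] on
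quantum dimensions and the stable Green ring.

The proof in [Ch] starts from the injectives found in [CK], presents the basic
coalgebra by a quiver, and reduces to a string coalgebra. It then applies the
classification by strings and bands [BR] and computes the syzygy of each
string. The classification at even roots of unity in [BGT] also uses quivers.
The shortest route we know from the literature is to discard the injectives,
pass to the separated quiver of the resulting radical square zero category
[ARS, X.2], and apply Gabriel's theorem in type $\mathbb A$, of which Ringel
[Ri] has given a quick inductive proof. The syzygies then remain to be
computed.

Here the presentation, the reductions and the classification theorem are all
replaced by one inequality. Give $S_n$ the weight $\sqrt{n+1}$, and let
$\varphi(M)$ be the total weight of the composition factors of $M$. If $M$ is
indecomposable and not simple, the inclusion $\soc M\subseteq\rad M$ yields
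\[
\varphi(\Omega M)+\varphi(\Omega^{-1}M)<2\varphi(M).
\]
A positive function on $\mathbb Z$ cannot be strictly concave, so every syzygy
orbit contains a simple. The shapes of the indecomposables follow from the
Clebsch-Gordan rule. About $C$ we assume only the characters of the simples and
that the Steinberg comodule is projective and injective.

The closest earlier work in method is that of Benson [Be], who controls the
growth of syzygies over symmetric algebras with radical cube zero through a
linear recurrence and the Perron-Frobenius theorem; see also [Er], [Ki]. The
Chebyshev computation in 2.2 is of the kind made by Erdmann and Schroll [ES].
Iterating a functor until positivity fails is the idea of [BGP], and our weight
is a subadditive function on $\mathbb A_\infty$ in the manner of [HPR]. What we
add is the concavity argument of 1.2, which needs no bound on the Loewy length
or the number of simples, and its use to obtain the classification.

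Section 1 is general. We recall syzygies in 1.1, prove the concavity criterion
in 1.2, and review a standard almost split sequence in 1.3. Section 2 treats
quantum $SL(2)$. The injectives are found in 2.1 and the other indecomposables
in 2.2. Almost split sequences and the AR quiver follow in 2.3 and 2.4, and the
two applications in 2.5 and 2.6.

\bigskip

\noindent\textbf{Notation} Comodules are finite-dimensional right comodules,
and ``projective'' and ``injective'' refer to their category
$\mathcal M_f^C$. We write

\medskip

$\soc M$, $\rad M$, $\tp M$ for the socle, the radical and $M/\rad M$

$I(M)$, $P(M)$ for an injective envelope and a projective cover

$[M]$ for the class of $M$ in the Grothendieck group $K_0$

$[M:S]$ for the multiplicity of $S$ as a composition factor of $M$.

\section{Some comodule theory}

In this section $C$ is any coalgebra that is \textit{weakly symmetric}, meaning
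that $I(S)$ and $P(S)$ exist in $\mathcal M_f^C$ and are isomorphic for every
simple $S$. Projectives and injectives then coincide.

\subsection{Syzygies}

The comodules $\Omega M$ and $\Omega^{-1}M$ are defined by the exact sequences
\begin{equation}
0\to\Omega M\to P(M)\to M\to0,\qquad 0\to M\to I(M)\to\Omega^{-1}M\to0,
\label{syz}
\end{equation}
in which $P(M)\cong I(\tp M)$ and $I(M)\cong I(\soc M)$. We use the following
formal consequences of the coincidence of projectives and injectives ([He],
[Ha, I.2], [ARS, IV.3]).

\begin{itemize}
\item $\Omega$ and $\Omega^{-1}$ induce inverse autoequivalences of the stable
category, and $\Ext^1(Z,X)\cong\underline{\Hom}(\Omega Z,X)$ naturally.

\item They induce inverse permutations of the isomorphism classes of
noninjective indecomposables. For such a comodule $M$, the map
$I(M)\to\Omega^{-1}M$ is a projective cover and $\Omega M\to P(M)$ is an
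injective envelope.
\end{itemize}

\subsection{A concavity criterion}

If a simple subcomodule of $M$ is not contained in some maximal subcomodule,
the two are direct complements. Hence
\begin{equation}
\soc M\subseteq\rad M\quad\text{if $M$ is indecomposable and not simple.}
\label{socrad}
\end{equation}

\begin{theorem}\label{criterion}
Let $\varphi:K_0\to\mathbb R$ be additive, with $\varphi(S)>0$ and
$\varphi(I(S))<4\varphi(S)$ for every simple $S$. Then the $\Omega$-orbit of
each noninjective indecomposable contains a simple comodule.
\end{theorem}

\begin{proof}
If $M$ is indecomposable and not simple, (\ref{syz}) and (\ref{socrad}) give
\begin{align*}
\varphi(\Omega M)+2\varphi(M)+\varphi(\Omega^{-1}M)
&=\varphi(I(\tp M))+\varphi(I(\soc M))\\
&<4\varphi(\tp M)+4\varphi(\soc M)\;\leq\;4\varphi(M).
\end{align*}
So if the orbit of $X$ contains no simple, the function
$m\mapsto\varphi(\Omega^mX)$ is strictly concave on $\mathbb Z$. Such a function
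tends to $-\infty$ in at least one direction, whereas this one is positive.
\end{proof}

\begin{remark}\rm
The inequality must be strict. For $\Bbbk[X,Y]/(X^2,Y^2)$ and $\varphi=\dim$
equality holds. There the syzygies of the simple module have odd dimension, and
they miss the two-dimensional indecomposables.
\end{remark}

\subsection{The standard almost split sequence}

A nonsplit exact sequence $0\to X\to E\to Z\to0$ with indecomposable ends is
\textit{almost split} if, for every indecomposable $Y$, each nonisomorphism
$X\to Y$ extends to $E$ and each nonisomorphism $Y\to Z$ lifts to $E$. It is
determined up to isomorphism by $Z$. The next result is well known for algebras
[ARS, V.5, X.1]. We include the usual proof to show that it applies here.

\begin{proposition}\label{standard}
Let $S$ be a noninjective simple, $I=I(S)$ and $H=(\rad I)/S$. For each
$m\in\mathbb Z$ there is an almost split sequence
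\[
0\to\Omega^{m+1}S\to\Omega^mH\oplus J_m\to\Omega^{m-1}S\to0
\]
with $J_m$ injective and $J_0=I$. It arises from the case $m=0$ by applying
$\Omega^m$.
\end{proposition}

\begin{proof}
Put $R=\rad I=\Omega S$. The natural maps, with one sign changed, form an exact
sequence $0\to R\to R/S\oplus I\to I/S\to0$. It is nonsplit by Krull-Schmidt.
Let $g:R\to Y$ be a nonisomorphism with $Y$ indecomposable. If $\ker g\neq0$,
then $g$ factors through $R/S$. Otherwise the inclusion $R\subset I$ equals
$hg$ for some $h:Y\to I$. As $g$ does not split, $h(Y)\nsubseteq R$. Thus $h$
maps onto the projective $I$ and is an isomorphism, and $h^{-1}$ extends $g$.
The lifting property is dual. This settles $m=0$.

The horseshoe lemma turns an extension $\xi$ with middle term $E$ into
extensions $\Omega^{\pm1}\xi$ whose middle terms are $\Omega^{\pm1}E$ plus an
injective. Up to sign, this is the action of the stable autoequivalences
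$\Omega^{\pm1}$ on $\Ext^1$. Now $\xi$ is almost split exactly when it is
nonzero and is killed by pushout and pullback along the nonisomorphisms in the
definition. Only noninjective $Y$ matter, and a map between noninjective
indecomposables is invertible if and only if it is stably invertible. So the
condition is preserved by $\Omega^{\pm1}$.
\end{proof}

\section{Quantum SL(2) at a root of unity}

From now on $C=\Bbbk_\zeta[SL(2)]$. Define rescaled Chebyshev polynomials
$u_n\in\mathbb Z[u]$ by $u_{-1}=0$, $u_0=1$ and $u\,u_n=u_{n-1}+u_{n+1}$. For
$n\geq0$ the polynomial $u_n$ is monic of degree $n$, and we have the
Clebsch-Gordan rule
\begin{equation}
u_mu_n=u_{|m-n|}+u_{|m-n|+2}+\dots+u_{m+n}\qquad(m,n\geq0).\label{CG}
\end{equation}
Put $\chi_n=u_n(z+z^{-1})=z^n+z^{n-2}+\dots+z^{-n}$ and
$\psi_n=u_n(z^\ell+z^{-\ell})$. For $0\leq a\leq\ell-2$ let $a'=\ell-2-a$.
Comparing exponents gives
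\begin{equation}
\chi_{\ell+a'}=\chi_a+\chi_{a'}\psi_1.\label{weyl}
\end{equation}

The weight spaces of a comodule $M$ define its character
$\ch M\in\mathbb Z[z^{\pm1}]$. Characters are additive on exact sequences and
multiplicative on tensor products, and dualizing inverts $z$. We need two
standard facts.

\begin{enumerate}
\item[(A)] ([Lu], [CP, 11.2]) There is one simple $L(r)$ for each highest weight
$r\geq0$, and its endomorphism ring is $\Bbbk$. For $0\leq a\leq\ell-1$ and
$n\geq0$, the simple $L(a,n):=L(a+n\ell)$ has character $\chi_a\psi_n$.

\item[(B)] ([APW]; see also [AK, 3.1]) The Steinberg comodule $\St=L(\ell-1)$
is projective and injective.
\end{enumerate}

By (A), the character of a comodule determines its composition factors, and
each simple is isomorphic to its left and right duals. We read $L(a,n)$ as $0$
if an index is $-1$.

\subsection{The injectives}

The following description is known [CK]. We derive it from (A) and (B) by the
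classical device of tensoring with $\St$ (cf. [APW2]).

\begin{proposition}\label{inj}
$C$ is weakly symmetric. The simples $L(\ell-1,n)$ are injective. If
$a\leq\ell-2$ and $I=I(L(a,n))$, then $I$ is not simple and
\[
\rad I/\soc I\cong L(a',n-1)\oplus L(a',n+1).
\]
\end{proposition}

\begin{proof}
Fix $n$ and put $T_b=\St\otimes L(b,n)$ for $-1\leq b\leq\ell-1$. By
self-duality of $L(b,n)$ there are natural isomorphisms
\begin{align*}
\Hom(X,T_b)&\cong\Hom(X\otimes L(b,n),\St),\\
\Hom(T_b,X)&\cong\Hom(\St,X\otimes L(b,n)).
\end{align*}
By (B), $T_b$ is injective and projective; this covers
$T_0\cong L(\ell-1,n)$. Moreover $L(c,k)$ occurs in both $\soc T_b$ and
$\tp T_b$ with multiplicity $[L(c,k)\otimes L(b,n):\St]$.

To find this number, expand $\chi_c\chi_b\psi_k\psi_n$ by (\ref{CG}) into terms
$\chi_j\psi_i$ with $j\leq2\ell-2$. By (\ref{weyl}), a term with $j\geq\ell$
involves only simples whose first index is at most $\ell-2$. So $\St$ comes
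only from the term $\chi_{\ell-1}\psi_0$. That term occurs once if $k=n$ and
$c\in\{\ell-1-b,\ \ell+1-b,\ \ell+3-b,\dots\}$, and does not occur otherwise.

Now take $b=\ell-1-a\geq1$. Injectives are determined by their socles and
projectives by their tops, so
\[
I(L(a,n))\oplus T_{b-2}\cong T_b\cong P(L(a,n))\oplus T_{b-2}.
\]
Cancelling $T_{b-2}$ proves weak symmetry. By (\ref{CG}) and (\ref{weyl}),
\[
\ch I=\chi_{\ell-1}(\chi_b-\chi_{b-2})\psi_n=(\chi_a+\chi_{\ell+a'})\psi_n
=2\chi_a\psi_n+\chi_{a'}(\psi_{n-1}+\psi_{n+1}).
\]
Thus $\rad I/\soc I$ has composition factors $L(a',n\pm1)$. It is their direct
sum because, by the same formula, neither occurs in the injective envelope of
the other.
\end{proof}

Consequently there is one nontrivial block for each $a$ with
$0\leq a\leq\ell-2$. Its simples are $S_n=L(a,n)$ for even $n$ and
$S_n=L(a',n)$ for odd $n$. Writing $I_n=I(S_n)$ and $S_{-1}=0$, we have
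\begin{equation}
\tp I_n\cong\soc I_n\cong S_n,\qquad \rad I_n/\soc I_n\cong S_{n-1}\oplus S_{n+1}.
\label{shape}
\end{equation}
The remaining blocks are semisimple. We fix a nontrivial block until 2.6.

\subsection{The indecomposables}

\begin{theorem}\label{main}
(a) The indecomposables of the block are the $I_n$ and the $\Omega^mS_n$, for
$n\geq0$ and $m\in\mathbb Z$. No two of them are isomorphic.\newline
(b) Let $m\geq1$. Put $t=m+n$, and put $s=n-m$ if $m\leq n$ and $s=m-n-1$ if
$m>n$. Then $\Omega^{-m}S_n$ has composition factors $S_s,S_{s+1},\dots,S_t$,
each once. Those $S_i$ with $t-i$ even form its socle, and the others form its
top. The same holds for $\Omega^mS_n$ with socle and top interchanged.
\end{theorem}

\begin{proof}
Define $\varphi(L(c,n))=\sqrt{n+1}$ for all $c$ and $n$. By (\ref{shape}),
\[
\varphi(I_n)=\sqrt n+2\sqrt{n+1}+\sqrt{n+2}<4\sqrt{n+1}=4\varphi(S_n)
\qquad(n\geq0).
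\]
For injective simples the corresponding inequality is trivial. By Theorem
\ref{criterion}, the list in (a) is complete.

For (b), identify the Grothendieck group of the block with the additive group
$\mathbb Z[u]$ by $[S_n]=u_n$. Then $[I(M)]=(u+2)[\soc M]$ by (\ref{shape}).
Put $X_m=\Omega^{-m}S_n$. We claim that
\begin{equation}
[X_m]=(u_m+u_{m-1})u_n,\qquad[\soc X_m]=u_mu_n\qquad(m\geq0).\label{class}
\end{equation}
This is clear for $m=0$. If it holds for $m$, then
\[
[X_{m+1}]=(u+2)u_mu_n-(u_m+u_{m-1})u_n=(u_{m+1}+u_m)u_n.
\]
In particular $X_{m+1}$ is not simple. Being a quotient of
$I(X_m)/\soc I(X_m)$, it has semisimple radical, so
$\rad X_{m+1}=\soc X_{m+1}$ by (\ref{socrad}). By 1.1 its top is
$\tp I(X_m)\cong\soc X_m$, of class $u_mu_n$. Its socle therefore has class
$u_{m+1}u_n$, which proves the claim.

Expanding $u_mu_n$ and $u_{m-1}u_n$ by (\ref{CG}) gives (b) for
$\Omega^{-m}S_n$. The argument for $\Omega^mS_n$ is dual. Finally $(s,t)$
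determines $(m,n)$, namely
\begin{equation}
(m,n)=\begin{cases}
\bigl(\frac{t-s}2,\frac{t+s}2\bigr)&\text{if $t-s$ is even,}\\[2pt]
\bigl(\frac{t+s+1}2,\frac{t-s-1}2\bigr)&\text{if $t-s$ is odd,}
\end{cases}\label{dict}
\end{equation}
and the position of $S_t$ distinguishes $\Omega^{-m}S_n$ from $\Omega^mS_n$.
So the list has no repetitions.
\end{proof}

By (\ref{dict}), every interval $[s,t]$ with $0\leq s<t$ supports exactly two
noninjective indecomposables, the two zigzags. In the notation of [Ch],
$\Omega^{-m}S_n$ and $\Omega^mS_n$ are the string comodules $M(t,s)$ and
$M'(t,s)$ when $t-s$ is even, and $N(t,s)$ and $N'(t,s)$ when $t-s$ is odd.
Duality fixes the simples and exchanges socle with top, so it exchanges the two
zigzags.

\begin{corollary}
Only finitely many indecomposable $C$-comodules have a given class in $K_0$.
Every finite-dimensional subcoalgebra of $C$ has finite representation type.
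\end{corollary}

\begin{proof}
By the Theorem, only finitely many indecomposables have all their composition
factors in a given finite set.
\end{proof}

\begin{remark}\rm
We do not need the basic coalgebra, but it can be read from (\ref{shape}) as in
[Ch]. The space $\Hom(I_i,I_j)$ has dimension $[I_j:S_i]$. Choose nonzero maps
$\alpha_n:I_n\to I_{n+1}$ and $\beta_n:I_{n+1}\to I_n$. The simple $S_n$ occurs
in both images and only once in $I_{n+1}$, hence not in $\ker\beta_n$. So
$\beta_n\alpha_n\neq0$, and likewise $\alpha_n\beta_n\neq0$. These composites
span the radicals of the two-dimensional endomorphism rings, so they map onto
the socles and longer composites vanish. Rescale $\beta_1,\beta_2,\dots$ in turn
to get $\beta_{n+1}\alpha_{n+1}=\alpha_n\beta_n$. Dually, the basic coalgebra
is spanned by the vertices, arrows $a_n:n\to n+1$ and $b_n:n+1\to n$, and the
elements $b_0a_0$ and $a_nb_n+b_{n+1}a_{n+1}$.
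\end{remark}

\subsection{Almost split sequences}

\begin{theorem}\label{ass}
Up to isomorphism, the almost split sequences of the block are
\[
0\to\Omega S_n\to S_{n-1}\oplus S_{n+1}\oplus I_n\to\Omega^{-1}S_n\to0
\qquad(n\geq0)
\]
and their shifts by $\Omega^m$ for $m\neq0$, which have the form
\[
0\to\Omega^{m+1}S_n\to\Omega^mS_{n-1}\oplus\Omega^mS_{n+1}\to\Omega^{m-1}S_n\to0.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main}, every noninjective indecomposable is the right end of a
sequence in Proposition \ref{standard}, with $S=S_n$ and
$H=S_{n-1}\oplus S_{n+1}$. It remains to show that $J_m=0$ when $k=|m|\geq1$.
Put $v_j=u_j+u_{j-1}$, so that $[\Omega^{\pm j}S_n]=v_ju_n$ for $j\geq0$ by
(\ref{class}) and its dual. Then
\[
[J_m]=(v_{k+1}+v_{k-1})u_n-v_k(u_{n-1}+u_{n+1})=u\,v_ku_n-u\,v_ku_n=0,
\]
as required.
\end{proof}

\subsection{The AR quiver}

The arrows of the AR quiver ending at an indecomposable $Z$ come from the
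indecomposable summands of the middle term of its almost split sequence, or of
$\rad Z$ if $Z$ is projective [ARS, V.5]. So Theorem \ref{ass} gives the full
list of arrows:
\[
\Omega^mS_n\to\Omega^{m-1}S_k\quad(|n-k|=1),\qquad
\Omega S_n\to I_n\to\Omega^{-1}S_n.
\]
The translation is $\Omega^2$. Arrows of the first kind preserve the parity of
$m+n$, and the vertices $(m,n)\in\mathbb Z\times\mathbb N$ of either parity form
a copy of $\mathbb{ZA}_\infty$. We have proved

\begin{corollary}
The stable AR quiver of the block is the disjoint union of two copies of
$\mathbb{ZA}_\infty$, which $\Omega$ exchanges. The full quiver is obtained by
inserting each $I_n$ between $\Omega S_n$ and $\Omega^{-1}S_n$, in the
component of $S_{n+1}$.
\end{corollary}

\subsection{Quantum dimensions}

The quantum dimension $\qdim M$ is the trace of the group-like $K$ on $M$, that
is, the value of $\ch M$ at $z=\zeta$. Write
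$[j]_\zeta=(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$.

\begin{proposition}
Injective comodules have quantum dimension zero. In the block of $L(a)$, if
$\Omega^mS_n$ has composition factors $S_s,\dots,S_t$, then
\[
\qdim\Omega^mS_n=[a+1]_\zeta\sum_{i=s}^t(-1)^i(i+1)
=(-1)^{m+n}(n+1)[a+1]_\zeta\neq0.
\]
\end{proposition}

\begin{proof}
By (A), $\qdim L(c,i)=(i+1)[c+1]_\zeta$, which vanishes only for $c=\ell-1$.
Since $[a'+1]_\zeta=-[a+1]_\zeta$, we get
$\qdim S_i=(-1)^i(i+1)[a+1]_\zeta$. This gives the first equality, and with
(\ref{shape}) it gives $\qdim I_n=0$. By (\ref{syz}), $\Omega^{\pm1}$ therefore
changes the sign of $\qdim$, whence the second equality.
\end{proof}

\subsection{The Green ring modulo injectives}

Tensoring with a comodule on either side has exact adjoints, so it preserves
injectives. These therefore span an ideal of the Green ring of $C$. The quotient
$\mathcal R$ is the \textit{stable Green ring}. The classes $\{M\}$ of the
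noninjective indecomposables form a $\mathbb Z$-basis of $\mathcal R$.

\begin{proposition}
The assignments $x\mapsto\{L(1)\}$, $y\mapsto\{L(\ell)\}$ and
$w\mapsto\{\Omega L(0)\}$ define an isomorphism
$\mathbb Z[x,y,w^{\pm1}]/(u_{\ell-1}(x))\cong\mathcal R$.
\end{proposition}

\begin{proof}
Denote the three classes also by $x,y,w$. Tensor the sequences (\ref{syz}) for
$L(0)$ with $M$ on either side. Schanuel's lemma shows that $w$ is a central
unit and that $\{\Omega^mM\}=w^m\{M\}$.

By characters, $L(a,0)\otimes L(0,n)\cong L(a,n)\cong L(0,n)\otimes L(a,0)$. In
particular $xy=yx$. Again by characters, $L(1,0)\otimes L(a,0)$ has composition
factors $L(a\pm1,0)$ for $a\leq\ell-2$, and $L(0,1)\otimes L(0,n)$ has
composition factors $L(0,n\pm1)$. Both products are semisimple, since by
Proposition \ref{inj} distinct simples have a nonsplit extension only if their
second indices differ by $1$. Hence $\{L(a,n)\}=u_a(x)u_n(y)$, and
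$u_{\ell-1}(x)=\{\St\}=0$.

The homomorphism is thus well defined. It sends the basis $w^mu_a(x)u_n(y)$,
where $m\in\mathbb Z$, $0\leq a\leq\ell-2$ and $n\geq0$, to the classes
$\{\Omega^mL(a,n)\}$. These form a basis of $\mathcal R$ by Theorem \ref{main}.
\end{proof}

\end{document}
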